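# Harmonic maps between asymptotically hyperbolic manifolds without approximate solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Akutagawa–Matsumoto existence and uniqueness theorem for harmonic maps with $C^1$ boundary values at infinity. No approximately harmonic extension of the boundary map is constructed. Instead, solutions on compact domains are compared with an affine map on one ball around a maximum point. The proof also removes the asymptotic Einstein hypothesis from the theorem.

## 1. Introduction

Let $\overline M$ be a compact connected smooth manifold of dimension $m+1\ge2$, with interior $M$, nonempty boundary, and smooth boundary defining function $r$. A smooth metric $g$ on $M$ is *asymptotically hyperbolic* (AH) if $\bar g=r^2g$ extends to a $C^2$ metric on $\overline M$ and $|dr|_{\bar g}=1$ on $\partial M$. Let $(N,h)$ be another AH manifold, of dimension $n+1\ge 2$, with defining function $\rho$ and $\bar h=\rho^2h$.

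For a continuous map $f:\partial M\to\partial N$, let $\mathcal M_f$ be the space of its continuous extensions $\overline M\to\overline N$, with the uniform topology. Its connected components are the *relative homotopy classes*. Since $\overline N$ is a Euclidean neighbourhood retract, uniformly close elements of $\mathcal M_f$ are homotopic rel $\partial M$. The classes are therefore open, closed and path connected.

**Theorem.** *Let $(M,g)$ and $(N,h)$ be AH, and let $h$ have nonpositive sectional curvature. Let $f\in C^1(\partial M,\partial N)$ satisfy $df_x\neq0$ for every $x$. Then every relative homotopy class in $\mathcal M_f$ contains exactly one map $u\in C^1(\overline M,\overline N)\cap C^\infty(M,N)$ that is harmonic on $M$. This map is proper.*

### Previous results

For hyperbolic spaces the theorem is due to Li and Tam [LT1, Theorem 1.1], [LT2, Theorem 6.4]; see also Akutagawa [A] for discs. Akutagawa and Matsumoto [AM, Theorem 0.1] proved it for AH manifolds with smooth conformal infinities, under the asymptotic Einstein condition $|\mathrm{Ric}(g)+mg|_g=o(r)$. They left open whether that condition is needed. Their proof is the only one I know in the AH setting. Following Li and Tam, it first builds an extension of $f$ whose tension field tends to zero.

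The coarse existence theorems of Benoist–Hulin [BH1, BH2], Tošić [T] and Riestenberg–Smillie [RS] give a harmonic map at bounded distance from a given map into a simply connected target. They do not give $C^1$ regularity at infinity, and we do not use them.

### What is new

The theorem above contains [AM, Theorem 0.1] and shows that the Einstein condition is unnecessary. The main contribution is the proof. It rests on one estimate, Proposition 4, which uses no derivative of the reference extension of $f$.

| In [AM] | Here |
|---|---|
| Boundary normal form, approximate Poisson kernel, its derivative estimates, and patching | The formula $(f(x),\lambda(x)r)$, smoothed with no control of derivatives |
| Rauch and Riccati comparison | One integration by parts |
| A global barrier from Fredholm theory | The function $\sqrt r$ near the boundary |
| Separate arguments for boundedness, subconvergence, the homotopy class, and decay (Omori–Yau) | Proposition 4, which makes the Dirichlet solutions uniformly Cauchy |

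The analytic inputs are Hamilton's theorem for compact manifolds, the second variation of length, and linear interior elliptic theory. All three are also used in [AM].

Several ideas are borrowed. Exhaustion by Dirichlet problems is as in [DW, AM], and measuring distance on the universal cover is due to Schoen and Yau [SY]. The affine harmonic maps and the formula for the normal derivative go back to Li and Tam; these maps also serve as models at infinity in [LM, X]. Arguing near a maximum of the distance is central in [BH1]. The quadratic penalty is the usual device from viscosity solutions [CIL], and Lemma 1 is a classical estimate of Heinz type [He].

## 2. Classical tools

We write $\Delta=\operatorname{div}\operatorname{grad}$ for the Laplacian of $g$ and $\tau$ for the tension field. For linear maps, $|\cdot|$ is the Hilbert–Schmidt norm and $\|\cdot\|$ is the operator norm. The Jacobian matrix of $w$ in coordinates is $Dw$.

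**Hamilton's theorem** [Ha]. *Let $X,X'$ be compact Riemannian manifolds with boundary, where $X'$ has nonpositive curvature and convex boundary. Every smooth map $X\to X'$ is homotopic rel $\partial X$ to a smooth harmonic map.*

**The distance between two maps.** Let $u,w$ be $C^2$ maps from an open subset of $M$ to a Hadamard manifold $Y$, with $u$ harmonic, and put $\psi=d_Y(u,w)$. At a point $z$ where $\psi>0$, let $\gamma$ be the unit speed geodesic from $w(z)$ to $u(z)$, and let $(e_i)$ be an orthonormal basis of $T_zM$. The first and second variation formulas give [SY, JK]

$$
\Delta\psi\ge-|\tau(w)|+\sum_i\int_0^{\psi}\big(|J_i'|^2-\langle R(J_i,\gamma')\gamma',J_i\rangle\big)\,dt .
$$

Here $J_i$ is the Jacobi field whose end values are the parts of $dw(e_i)$ and $du(e_i)$ normal to $\gamma$. We use two consequences.

First, if $w$ is also harmonic, then $\psi$ is subharmonic where it is positive. So it obeys the maximum principle.

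Second, if the curvature is at most $-\frac12$ on the unit ball about $w(z)$, then at $z$

$$
\Delta\psi\ \ge\ \tfrac14\min(\psi,1)\,\big(|dw|^2-\|dw\|^2\big)-|\tau(w)|. \tag{1}
$$

Indeed, $\sum_i|J_i(0)|^2\ge|dw|^2-\|dw\|^2$, and for $s=\min(\psi,1)$,

$$
s|J_i(0)|^2=-\int_0^s\big((s-t)|J_i|^2\big)'dt\le\int_0^s\big(2|J_i|^2+|J_i'|^2\big)dt\le4\int_0^s\big(|J_i'|^2+\tfrac12|J_i|^2\big)dt .
$$

**A gradient estimate.** Let $P=a^{ij}\partial_i\partial_j$ be uniformly elliptic with Lipschitz coefficients. The interior $W^{2,p}$ estimate [GT, Theorem 9.11], Sobolev embedding and scaling give

$$
|DW(z)|\le C\Big(s^{-1}\sup_{B(z,s)}|W|+s\sup_{B(z,s)}|PW|\Big),\qquad 0<s\le1. \tag{2}
$$

**Lemma 1.** *Let $W$ be a vector-valued $C^2$ function on the closed unit ball with $|W|\le\eta$ and $|PW|\le\Lambda(1+|DW|^2)$. If $\eta\le\eta_0$, then $|DW(0)|\le C\sqrt\eta$. The positive constants $\eta_0,C$ depend only on $\Lambda$, the dimensions, and the ellipticity and Lipschitz bounds of $P$.*

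*Proof.* Let $E=\max\,(1-|z|)|DW(z)|$, which we may assume is positive. Let it be attained at $z_0$, and put $t=1-|z_0|$. For $0<\theta\le\frac12$ we have $|DW|\le2E/t$ on $B(z_0,\theta t)$. So (2) gives

$$E\le C\big(\eta/\theta+\theta(1+E)^2\big).$$

Taking $\theta=\sqrt\eta/(1+E)$ gives $E\le2C\sqrt\eta\,(1+E)$. For small $\eta$ this implies $E\le4C\sqrt\eta$. ∎

In particular, we recover the standard fact that a uniform limit $u$ of harmonic maps $u_k$ is smooth and harmonic. Lemma 1, applied to $u_k-u(p)$ on a small coordinate ball about $p$ rescaled to unit size, gives locally uniform gradient bounds. The $W^{2,p}$ and Schauder estimates then give smooth convergence.

## 3. Geometry near the boundary

### Conformal formulas

AH metrics are complete. Below, norms and gradients on the right-hand sides are taken for $\bar g$ and $\bar h$. The conformal change formulas give

$$
K_h=-|d\rho|^2+O(\rho),\qquad 
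\operatorname{Hess}_h\rho\,(X,X)=\big(-\rho^{-1}|d\rho|^2+O(1)\big)|X|^2\quad\text{if } d\rho(X)=0 .
$$

So $K_h\to-1$ at $\partial N$, and $\{\rho\ge\kappa\}$ has convex boundary for small $\kappa>0$. Also $\Delta=r^2\Delta_{\bar g}-(m-1)r\,\bar\nabla r$, whence

$$
\Delta\sqrt r=\Big(-\frac{2m-1}4+O(r)\Big)\sqrt r<0\quad\text{near }\partial M. \tag{3}
$$

The flow of $\bar\nabla r/|\bar\nabla r|^2$ gives a $C^2$ collar $\partial M\times[0,r_*)$ with second coordinate $r$. Along $\partial M$, the vector $\partial_r$ is the unit normal. Choose the corresponding collar in $\overline N$. Using the boundary metrics induced by $\bar g$ and $\bar h$, define the positive continuous function

$$\lambda=|df|/\sqrt m\quad\text{on }\partial M .$$

Given $\xi\in\partial M$, choose boundary coordinates $x$ and $y$ centred at $\xi$ and $f(\xi)$, and orthonormal at those points. We call $z=(x,r)$ and $(y,\rho)$ *coordinates at $\xi$*. In them, $\bar g$ and $\bar h$ have $C^1$ coefficients and are Euclidean at the origin. Put $A=Df(0)$, so that $|A|^2=m\lambda(\xi)^2$, and put $P=\bar g^{ij}\partial_i\partial_j$.

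For a $C^2$ map $w$ between the interiors of these charts, write $\rho_w=\rho\circ w$. The conformal change of the two connections gives

$$
\begin{gathered}
r^{-2}\rho_w\,\tau(w)=\rho_w\big(Pw+O(1+|Dw|^2)\big)+Q(w),\\
Q(w)=|dw|^2\,\bar\nabla\rho-2\,dw(\bar\nabla\rho_w)-(m-1)\frac{\rho_w}{r}\,dw(\bar\nabla r).
\end{gathered}\tag{4}
$$

The $O$-term collects the Christoffel symbols of $\bar g$ and $\bar h$. Suppose that, along points tending to $\xi$, we have $w\to f(\xi)$, $Dw\to\left(\begin{smallmatrix}A&b\\0&c\end{smallmatrix}\right)$ and $\rho_w/r\to c$. (The map $w$ may vary with the point.) Substitution gives

$$
Q(w)\to Q_0(b,c):=\big(-(m+1)\,c\,b,\ \ |A|^2+|b|^2-mc^2\big). \tag{5}
$$

Since $A\ne0$, the only zero of $Q_0$ with $c\ge0$ is $(b,c)=(0,\lambda(\xi))$.

Finally, on the coordinate ball of radius $\rho(q)/2$ about $q\in N$, the metric $h$ is uniformly comparable to $\rho(q)^{-2}$ times the Euclidean metric. So, as $q\to f(\xi)$,

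$$
d_h(q,q')\to0\iff|q-q'|=o(\rho(q)). \tag{6}
$$

The same holds in a lifted chart of the universal cover.

### A reference map

From now on, fix a relative homotopy class $\mathcal C\subset\mathcal M_f$.

**Lemma 2.** *There is $v\in\mathcal C\cap C^\infty(M,N)$ such that, in coordinates at any $\xi\in\partial M$,*

$$
v(x,r)=\big(f(x),\lambda(\xi)r\big)+o(r)\qquad\text{as }(x,r)\to\xi. \tag{7}
$$

*Proof.* Take $u_0\in\mathcal C$. After precomposing with a map that collapses a thin collar onto $\partial M$, we may assume $u_0(x,r)=(f(x),0)$ for small $r$. Let $\Psi_t$, $t\ge0$, be the flow on $\overline N$ of $\partial_\rho$, cut off away from $\partial N$. Let $\ell$ be continuous on $\overline M$, positive on $M$, and equal to $\lambda(x)r$ near $\partial M$. Then

$$v_0(p)=\Psi_{\ell(p)}(u_0(p))$$

lies in $\mathcal C$, maps $M$ into $N$, and equals $(f(x),\lambda(x)r)$ near $\partial M$.

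Smooth maps are dense in the strong $C^0$ topology [Hi, Chapter 2, Theorem 2.6]. So for any $\eta>0$ there is a smooth $v:M\to N$ with $d_h(v,v_0)<\eta r$. Since $\bar h\le Ch$, this map extends continuously by $f$, and it lies in $\mathcal C$ if $\eta$ is small. Now (7) follows from (6) and the continuity of $\lambda$. ∎

Fix a lift $\tilde v$ of $v$ between the universal covers of $\overline M$ and $\overline N$. The interior $Y$ of the latter cover is a Hadamard manifold. For $w\in\mathcal C$, lifting a relative homotopy from $v$ gives a lift $\tilde w$. It is the unique lift that agrees with $\tilde v$ over $\partial M$, and it is equivariant for the same homomorphism of fundamental groups as $\tilde v$. Thus, if $w,w'\in\mathcal C$ map $M$ into $N$,

$$\tilde d(w,w'):=d_Y(\tilde w,\tilde w')$$

descends to a continuous function on $M$. It dominates $d_h(w,w')$ and satisfies the triangle inequality.

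When working at $\xi$, we lift the two charts so that $\tilde v$ maps origin to origin. Then so does every $\tilde w$. By (6),

$$
\tilde d(w,v)\to0\text{ at }\xi\iff w\text{ has the expansion (7) at }\xi. \tag{8}
$$

### Affine models

In coordinates at $\xi$, let $p=(x_p,r_p)\in M$ be near $\xi$, and define

$$
B_p=\{|z-p|\le r_p/2\},\qquad\beta_p(z)=\frac{4|z-p|^2}{r_p^2},
$$

$$
L_p(x,r)=\big(f(x_p)+A(x-x_p),\ \lambda(\xi)r\big).
$$

Then $\beta_p(p)=0$ and $\beta_p=1$ on $\partial B_p$. The formula for $\Delta$ gives $|\Delta\beta_p|\le C_0$ on $B_p$, with $C_0$ independent of $p$. Through the lifted chart we regard $L_p$ as a map $B_p\to Y$.

**Lemma 3.** *As $p\to\xi$, uniformly on $B_p$ and with norms taken for $g$ and $h$,*

$$
d_Y(\tilde v,L_p)\to0,\qquad|\tau(L_p)|\to0,\qquad|dL_p|^2-\|dL_p\|^2\ge1-o(1).
$$

*Proof.* Since $f$ is $C^1$, (7) gives $v-L_p=o(r_p)$ on $B_p$. The first claim follows from (6).

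By (4) and (5), $|\tau(L_p)|\le C(r+|Q(L_p)|)\to0$.

The frames $r\partial_i$ and $\rho\partial_\alpha$ are asymptotically orthonormal, and in them $dL_p$ has the matrix $\operatorname{diag}(A/\lambda(\xi),1)$. Its squared Hilbert–Schmidt norm is $m+1$, and its squared operator norm is at most $m$. ∎

## 4. Existence

For small $\delta>0$ put $M_\delta=\{r\ge\delta\}$. Apply Hamilton's theorem to $v:M_\delta\to\{\rho\ge\kappa\}$, with $\kappa$ small. This gives a harmonic map $u_\delta$ on $M_\delta$, homotopic to $v$ rel $\partial M_\delta$. Extend it by $v$ to an element of $\mathcal C$, and set

$$\phi_\delta=\tilde d(u_\delta,v),\qquad S_\delta=\max_M\phi_\delta .$$

The function $\phi_\delta$ is continuous and vanishes where $r\le\delta$, so $S_\delta$ is finite.

**Proposition 4.** *For each $\varepsilon\in(0,1]$ there is $a=a(\varepsilon)>0$ such that, for all $\delta$,*

$$\phi_\delta\le\varepsilon+S_\delta\sqrt{r/a}\qquad\text{on }M .$$

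*Proof.* Suppose this fails for some $\varepsilon$. Then there is a sequence of triples $(a,\delta,p)$ with $a\to0$ such that

$$F=\phi_\delta-S_\delta\sqrt{r/a}$$

attains its maximum over $M$ at $p$, and $F(p)>\varepsilon$. Since $F\le0$ where $r\ge a$, we have $r(p)<a$. Passing to a subsequence, $p\to\xi\in\partial M$. Work in coordinates at $\xi$, and let $o(1)$ refer to this sequence.

Put $\eta=\varepsilon/(8C_0)$, and define on $B_p$

$$
\psi=d_Y(\tilde u_\delta,L_p),\qquad G=\psi-S_\delta\sqrt{r/a}-\eta\beta_p .
$$

By Lemma 3 and the triangle inequality, $\psi=\phi_\delta+o(1)$ uniformly on $B_p$. Hence

$$
G(p)=F(p)+o(1),\qquad G\le F(p)-\eta+o(1)\quad\text{on }\partial B_p .
$$

So $G$ eventually attains its maximum at an interior point $z_*$ of $B_p$. There

$$\psi(z_*)\ge G(z_*)\ge G(p)\ge\varepsilon-o(1).$$

In particular $\phi_\delta(z_*)>0$, so $r(z_*)>\delta$. Thus $u_\delta$ is harmonic near $z_*$, and $G$ is $C^2$ near $z_*$.

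The points $L_p(z_*)$ tend to the boundary, so eventually the curvature is at most $-\frac12$ on the unit balls about them. Now (1), Lemma 3 and (3) give

$$
0\ge\Delta G(z_*)\ge\frac\varepsilon4-\eta C_0-o(1)=\frac\varepsilon8-o(1),
$$

a contradiction. ∎

Let $\delta\le\sigma$. The function $\tilde d(u_\delta,u_\sigma)$ equals $\phi_\delta$ where $r\le\sigma$. On $M_\sigma$ both maps are harmonic, so it obeys the maximum principle there. Proposition 4 therefore gives

$$
\sup_M\tilde d(u_\delta,u_\sigma)\le\varepsilon+S_\delta\sqrt{\sigma/a(\varepsilon)}. \tag{9}
$$

First take $\varepsilon=1$ and a fixed small $\sigma=\sigma_0\le a(1)/4$. The triangle inequality gives $S_\delta\le S_{\sigma_0}+1+\frac12S_\delta$. Hence

$$S_\delta\le S:=2S_{\sigma_0}+2\qquad\text{for all }\delta\le\sigma_0 .$$

With this bound and arbitrary $\varepsilon$, (9) says that the maps $u_\delta$ and their lifts are uniformly Cauchy for $h$ as $\delta\to0$. Their limit $u:M\to N$ is smooth and harmonic, by the remark after Lemma 1.

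Since $\bar h\le Ch$, the maps and their lifts also converge uniformly up to the boundary for $\bar h$. So $u$, extended by $f$, lies in the closed set $\mathcal C$, and $\tilde u_\delta\to\tilde u$. The map $u$ is proper, because the preimage of a compact subset of $N$ is closed in $\overline M$ and misses $\partial M$.

Finally, Proposition 4 gives $\tilde d(u,v)\le\varepsilon+S\sqrt{r/a(\varepsilon)}$ for every $\varepsilon\in(0,1]$. Thus

$$
\tilde d(u,v)\to0\qquad\text{as }r\to0. \tag{10}
$$

## 5. Regularity at the boundary

Work in coordinates at $\xi\in\partial M$. By (8) and (10), $u$ has the expansion (7). Hence $\rho_u/r\to\lambda(\xi)>0$ at $\xi$, and $u-L_p=o(r_p)$ on $B_p$ as $p\to\xi$. Since $\tau(u)=0$, formula (4) gives

$$r|Pu|\le C(1+|Du|^2)\qquad\text{near }\xi .$$

Put $s=r_p/2$ and

$$W(z)=s^{-1}(u-L_p)(p+sz),\qquad|z|\le1 .$$

Then $\sup|W|\to0$ as $p\to\xi$. As $L_p$ is affine with fixed linear part,

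$$|\bar g^{ij}(p+sz)\,\partial_i\partial_jW|\le\Lambda(1+|DW|^2),$$

with $\Lambda$ independent of $p$. Lemma 1 gives $DW(0)\to0$, that is,

$$Du(p)\to\operatorname{diag}(A,\lambda(\xi))\qquad\text{as }p\to\xi .$$

Here $\xi$ is arbitrary, and $p$ may approach it in any manner. So $du$ extends continuously to $\overline M$, with boundary value $df\oplus\lambda$. Therefore $u\in C^1(\overline M,\overline N)$.

## 6. Uniqueness

Let $w\in\mathcal C$ be any harmonic map in $C^1(\overline M,\overline N)\cap C^\infty(M,N)$. In coordinates at $\xi$,

$$Dw(0)=\begin{pmatrix}A&b\\0&c\end{pmatrix}\qquad\text{with }c\ge0,$$

and $\rho_w/r\to c$ by the mean value theorem. By (4) and (5),

$$
\rho_w\,Pw\to-Q_0(b,c)\qquad\text{at }\xi. \tag{11}
$$

We claim that this limit is zero. Let $\zeta$ be any component of $\pm\big(w(z)-Dw(0)z\big)$, and fix $\eta>0$. For $p=(0,t)$ we have $\zeta=o(t)$ on $B_p$ as $t\to0$. So for small $t$, the function $\zeta-\eta t\beta_p$ has an interior maximum in $B_p$. At that point,

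$$P\zeta\le\eta t\,P\beta_p\le C\eta/t\qquad\text{and}\qquad0<\rho_w\le Ct .$$

Hence the limit of $\rho_wP\zeta$ at $\xi$, which exists by (11), is at most $C^2\eta$. Since $\eta$, the sign and the component are arbitrary, $Q_0(b,c)=0$.

It follows that $(b,c)=(0,\lambda(\xi))$. Integrating $\partial_rw$ from the boundary shows that $w$ has the expansion (7) at $\xi$. By (8) and (10), $\tilde d(w,u)\to0$ at every boundary point, and hence uniformly as $r\to0$. The maximum principle on $M_\delta$, with $\delta\to0$, gives $\tilde d(w,u)\equiv0$. So $w=u$, and the theorem is proved. ∎
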